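\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\f}{\mathbb F}
\newcommand{\rank}{\operatorname{rank}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\title{Largest Hypercuts and Smallest Shadows over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $d$-dimensional \emph{hypercut} is a minimal set of $d$-faces that meets every $n$-vertex $d$-hypertree. It must miss at least $\binom{n-1}{d}-1$ faces, and it is \emph{perfect} if it misses no more. Linial, Newman, Peled and Rabinovich found the largest hypercuts for $d=2$ over $\f_2$, and asked about higher dimensions and other coefficients. We treat every dimension and every finite field.

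If $d$ is even and the characteristic is odd, perfect hypercuts exist for every $n>d$. Over $\f_2$ and for even $d\ge4$, the largest hypercuts miss $(1+o(1))\binom nd$ faces, so the extra factor $3/2$ that occurs for $d=2$ is an isolated exception. If $d$ is odd, every hypercut over a finite field misses a positive fraction of the faces. We show that the least such fraction is $\Theta(1/d)$ over $\f_2$, where earlier constructions did not go below $1/4$. In odd characteristic it is exponentially small in $d$.

We also determine, for large $n$, the largest size of a shadowless $2$-dimensional hyperforest over $\f_2$.
\end{abstract}

\section{Introduction}

The spanning trees and the cuts of the complete graph are the bases and the cocircuits of its incidence matrix. Replacing this matrix by a higher boundary operator gives Kalai's hypertrees~\cite{kalai} and the hypercuts of Newman and Rabinovich~\cite{NR}. A cut contains at most about half of the edges. Linial, Newman, Peled and Rabinovich~\cite{LNPR} discovered that a hypercut can be much larger, and that its maximum size depends on the field and on the parity of the dimension. The purpose of this paper is to work out this dependence for finite fields. We first fix the terminology.

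\vspace{0.5cm}
\noindent{\bf Faces and the Boundary Matrix:}\\
Let $V$ be a set of $n$ vertices and let $\f$ be a field. A \emph{$d$-face} is a $(d+1)$-subset of $V$. The boundary of an oriented $d$-face $(v_0,\dots,v_d)$ is $\sum_i(-1)^i(v_0,\dots,\widehat{v_i},\dots,v_d)$. These boundaries are the columns of a matrix $\partial_d$ of rank $\binom{n-1}{d}$. The vectors in its kernel are the \emph{$d$-cycles}, and those in its row space are the \emph{$d$-coboundaries}. The \emph{density} of a set of $d$-faces is its size divided by $\binom n{d+1}$.

\vspace{0.5cm}
\noindent{\bf Rank, Shadows and Hypercuts:}\\
The \emph{rank} of a set $X$ of $d$-faces is the rank of the corresponding columns, and its \emph{corank} is $\binom{n-1}{d}-\rank(X)$. If the columns are independent, $X$ is \emph{acyclic}, or a \emph{hyperforest}. A hyperforest of corank $0$ is a \emph{hypertree}, and one of corank $1$ is an \emph{almost-hypertree}. The \emph{shadow} of $X$ is the set of faces outside $X$ that are spanned by $X$.

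A \emph{hypercut} is a minimal set of $d$-faces meeting every hypertree. Equivalently, it is what remains after deleting an almost-hypertree and its shadow. The hypercut is \emph{perfect} if that shadow is empty.

All these notions depend only on the characteristic of $\f$. We write $s_p(n,d)$ for the least size of the shadow of a $d$-dimensional almost-hypertree over $\f_p$. The largest hypercut therefore has
\[
\binom n{d+1}-\binom{n-1}{d}+1-s_p(n,d)
\]
faces.

\vspace{0.5cm}
\noindent{\bf Results:}

The following is proved in~\cite{LNPR}. Over $\Q$ there are perfect $2$-dimensional hypercuts for certain primes $n$. Over $\f_2$ there are none for large $n$, and in fact $s_2(n,2)=n^2/4+O(n)$. For even $d\ge4$, a random construction gives $\f_2$-almost-hypertrees whose shadow has density of order $n^{-1/(3d-3)}$. For odd $d$ this density stays bounded away from zero. That paper asks for the situation in higher dimensions, for the effect of other coefficients, and for the largest shadowless hyperforest over $\f_2$.

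The table summarizes our answers to the first two questions. All entries except the upper left one are proved below.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|c|c}
 & $p=2$ & $p$ odd\\ \hline
$s_p(n,2)$ & $n^2/4+O(n)$ \ \cite{LNPR} & $0$\\
$s_p(n,d)$, even $d\ge4$ & $O(n^{d-1/2}\log n)$ & $0$\\
$\lim_n s_p(n,d)/\binom n{d+1}$, odd $d\ge3$ & between $\frac1{d+1}$ and $\frac{20}{d+1}$ & positive and $e^{-\Omega(d)}$
\end{tabular}
\end{center}

In particular, over a finite field of odd characteristic, perfect hypercuts exist for large $n$ if and only if $d$ is even, and in that case they exist for all $n>d$. Our construction is explicit and places no arithmetic condition on $n$. Over $\f_2$, in every even dimension except $d=2$, the shadow can be made negligible compared with the almost-hypertree itself.

The odd-dimensional problem over $\f_2$ is a restricted form of Tur\'an's problem. When $d$ is odd, every set of $d+2$ vertices contains an \emph{odd} number of faces outside a given coboundary, while Tur\'an's problem only asks for at least one. Kalai~\cite{kalai2} raised the possibility that coboundaries are extremal for Tur\'an's problem. To our knowledge, the densest known coboundaries were those of de Caen, Kreher and Wiseman~\cite{dCKW} from 1988, with density $\frac34-2^{-(d+1)}$. For the unrestricted problem, Pikhurko~\cite{pikhurko} showed that the optimal density is $1-\Theta(1/d)$; see~\cite{GKPW} for an improved constant. We show that coboundaries, and even hypercuts, reach this order as well. The proof is an algebraic version of Pikhurko's recursion, in which a cup product keeps track of parity. In odd characteristic there is no such Tur\'an obstruction, and a different construction does far better.

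As for the third question, shadowless $2$-dimensional hyperforests with $\binom{n-1}2-(n+1)$ faces were constructed in~\cite{LNPR} for odd $n$. We show that for large $n$ the maximum over $\f_2$ is exactly $\binom{n-1}{2}-2$. Every subset of a shadowless hyperforest is shadowless. So for large $n$, the least shadow of a $2$-dimensional hyperforest is now known for every size and every finite field.

Some gaps remain. We do not decide whether perfect $\f_2$-hypercuts exist for large $n$ in even dimensions $d\ge4$. For odd $d$ we do not find the leading constant when $p=2$, or the true rate of decay when $p$ is odd.

Section~\ref{sec:forms} sets up the notation for coboundaries. Perfect hypercuts are constructed in Section~\ref{sec:perfect}, and shadowless $\f_2$-hyperforests in Section~\ref{sec:forest}. Section~\ref{sec:complete} shows how to turn a coboundary into a hypercut. This is applied to even dimensions in Section~\ref{sec:even} and to odd dimensions in Section~\ref{sec:odd}. Section~\ref{sec:open} lists open problems.

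\section{Additional Notions: Coboundaries as Closed Forms}\label{sec:forms}

We work in the exterior algebra with generators $x_v$, $v\in V$, and write its product by juxtaposition. For a tuple $\sigma=(v_1,\dots,v_k)$ put $x_\sigma=x_{v_1}\cdots x_{v_k}$. A \emph{$k$-form} $\omega$ is an element of degree $k$. We identify it with the alternating function on $k$-tuples given by its coefficients, so a $k$-form is a function on oriented $(k-1)$-faces. Its \emph{zero set} $Z(\omega)$ is the family of $k$-sets on which it vanishes.

The coboundary operator is $\delta\omega=\big(\sum_{v\in V}x_v\big)\omega$. Explicitly,
\[
\delta\omega(v_0,\dots,v_k)=\sum_{i=0}^k(-1)^i\omega(v_0,\dots,\widehat{v_i},\dots,v_k).
\]
The form $\omega$ is \emph{closed} if $\delta\omega=0$. In that case
\begin{equation}\label{eq:link}
\omega=\delta\big(\omega(v,\cdot)\big)\qquad\text{for every vertex }v.
\end{equation}
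Thus the $d$-coboundaries are the closed $(d+1)$-forms, and they are exactly the linear functionals on the column space of $\partial_d$. We use the following consequences freely.
\begin{itemize}
\item The corank of a set $X$ of $d$-faces is the dimension of the space of closed $(d+1)$-forms that vanish on $X$.
\item The zero set of a closed form is shadowless.
\item The support of a closed form $\omega$ is a hypercut iff $Z(\omega)$ has corank $1$.
\end{itemize}

If $V$ is ordered, let $E_k$ be the $k$-form that equals $1$ on all increasing tuples. Then
\begin{equation}\label{eq:E}
\delta E_k=E_{k+1}\ \text{ for even }k,\qquad \delta E_k=0\ \text{ for odd }k.
\end{equation}
This identity accounts for the different behavior of even and odd dimensions.

We need one standard fact about cones. It appears, for example, in~\cite{MNRR}, where it is used to construct large cycles.

\begin{proposition}\label{prop:cone}
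Let $X$ be a $d$-dimensional hyperforest of corank $c$ on $V$, let $T$ be a $(d-1)$-dimensional hypertree on $V$, and let $v\notin V$. Then $X\cup\{\tau\cup\{v\}:\tau\in T\}$ is a hyperforest of corank $c$ on $V\cup\{v\}$.
\end{proposition}
\begin{proof}
The link of $v$ in a cycle supported on this set is a cycle supported on $T$, so it is zero. The cycle is then supported on $X$, and is zero as well. The corank is unchanged because $\binom nd=\binom{n-1}{d}+\binom{n-1}{d-1}$.
\end{proof}

\section{Perfect Hypercuts in Odd Characteristic}\label{sec:perfect}

\begin{theorem}\label{thm:perfect}
Let $p$ be an odd prime, let $d\ge2$ be even, and let $n\ge d+1$. Then there is an $n$-vertex perfect $d$-hypercut over $\f_p$.
\end{theorem}

The construction adds one vertex at a time. Along with the hypercut we carry a form that can serve as the link of the next vertex. Until Lemma~\ref{lem:two} the field is arbitrary.

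Call a form \emph{tight} if its zero set is a hypertree, and \emph{perfect} if it is closed and its zero set is an almost-hypertree. For instance, a $1$-form is tight if it has exactly one zero, and a nonzero constant $1$-form is perfect. A $d$-form $\beta$ is a \emph{seed of corank $c$} if it is tight and $Z(\delta\beta)$ is a hyperforest of corank $c$. When no corank is mentioned, it is $1$.

A seed $\beta$ of degree $d$ on $V$ gives the perfect form $\delta\beta$ on $V$. By Proposition~\ref{prop:cone} it also gives the perfect form $\delta\beta+x_v\beta$ on $V\cup\{v\}$. This form is closed because it is the coboundary of $\beta$ on the larger vertex set.

Let $\omega$ be a $k$-form and $\sigma$ a $(k-1)$-tuple of distinct vertices. The \emph{pencil} of $\sigma$ is the list of values $\omega(w,\sigma)$, $w\notin\sigma$. We say that $\sigma$ is a \emph{pivot with value $a\ne0$} if each of $0$ and $a$ occurs exactly once in its pencil. Pivots pass to cones:
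\begin{equation}\label{eq:inherit}
\text{if $\rho$ is a pivot of $u$, then $(v,\rho)$ is a pivot of $\gamma+x_vu$,}
\end{equation}
where $\gamma$ and $u$ are forms on $V$ and $v\notin V$.

\begin{lemma}\label{lem:grow}
Let $\beta$ be a seed of degree $d\ge2$ and corank $c$ on $V$, and let $\sigma$ be a pivot of $\beta$ with value $a$. Let $\alpha$ be a perfect $(d-1)$-form on $V$ with $\alpha(\sigma)=a$. Put
\[
u=\alpha-ax_\sigma,\qquad \beta'=\beta-a\,\delta x_\sigma+x_vu,
\]
where $\delta$ is taken on $V$ and $v$ is a new vertex. Then $\beta'$ is a seed of corank $c$ on $V\cup\{v\}$.
\end{lemma}
\begin{proof}
The almost-hypertree $Z(\alpha)$ is shadowless, so $Z(u)=Z(\alpha)\cup\{\sigma\}$ is a hypertree.

The form $\beta-a\,\delta x_\sigma$ is obtained from $\beta$ by subtracting $a$ from every entry in the pencil of $\sigma$. In the zero set, the only face containing $\sigma$ is replaced by another face containing $\sigma$. No cycle can have exactly one face containing $\sigma$, so the new zero set is again a hypertree. By Proposition~\ref{prop:cone}, $\beta'$ is tight.

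Let $\delta'$ be the coboundary operator on $V\cup\{v\}$. Since $\delta u=-a\,\delta x_\sigma$, we have $\beta'=\beta+\delta'u$. Hence $\delta'\beta'=\delta'\beta=\delta\beta+x_v\beta$, and Proposition~\ref{prop:cone} applies once more.
\end{proof}

Each use of Lemma~\ref{lem:grow} consumes a pivot, so we have to produce new ones. In degree $2$ the following configuration reproduces itself.

\begin{lemma}\label{lem:engine}
Let $\beta$ be a seed of degree $2$ and corank $c$ on $n_0$ vertices, and let $y,z$ be distinct vertices. Suppose that $a$, $b$ and $a+b$ are nonzero and that
\begin{enumerate}
\item $y$ is a pivot with value $a$;
\item the pencil of $z$ has a single zero, which is not at $y$, and all its other entries equal $b$.
\end{enumerate}
Then for every $n\ge n_0$ there is an $n$-vertex seed of degree $2$ and corank $c$ that has a pivot.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:grow} at $y$, with $\alpha$ the constant $a$. In the pencil of $z$, the entry at $y$ becomes $a+b$ and the new vertex $v$ contributes the entry $a$. Since $a+b\notin\{0,a,b\}$, the vertex $z$ is now a pivot with value $a+b$. The pencil of $v$ has a single zero, at $y$, and its other entries equal $-a$. As $(a+b)+(-a)=b\neq0$, the hypotheses hold again with $(z,v,a+b,-a)$ in place of $(y,z,a,b)$.
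\end{proof}

For the rest of this section the field is $\f_p$ with $p$ odd.

\begin{lemma}\label{lem:two}
For every $n\ge7$ there is an $n$-vertex seed of degree $2$ that has a pivot.
\end{lemma}
\begin{proof}
Define $\beta$ on $\{1,\dots,7\}$ by letting $\beta(j,i)$, for $i<j$, be the entry $B_{ij}$ of the following table.
\[
\begin{array}{c|rrrrrr}
i\backslash j&2&3&4&5&6&7\\ \hline
1&0&2&2&2&2&1\\
2& &0&1&1&2&1\\
3& & &0&1&1&-1\\
4& & & &0&1&0\\
5& & & & &0&-1\\
6& & & & & &-2
\end{array}
\]
Its zero set $\{12,23,34,45,56,47\}$ is a spanning tree. The appendix verifies that $Z(\delta\beta)$ is an acyclic set of $14=\binom62-1$ triangles. So $\beta$ is a seed, and vertex $1$ is a pivot with value $1$.

Apply Lemma~\ref{lem:grow} at this pivot and call the new vertex $8$. The pencil of $2$ becomes $(1,0,1,1,2,1,1)$. The pencil of $8$ is $(0,-1,\dots,-1)$, with its zero at vertex $1$. Lemma~\ref{lem:engine} now applies with $y=2$, $z=8$, $a=2$ and $b=-1$.
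\end{proof}

Next we give a starting point in every even degree. With $n=d+3$, complementation turns the problem into one about fillings of a Hamilton cycle, of the kind studied in~\cite{MNRR}.

\begin{lemma}\label{lem:start}
For every even $d\ge2$ there is a seed of degree $d$ on $d+3$ vertices that has a pivot. For $d=4$ there is one with two pivots that share at most one vertex.
\end{lemma}
\begin{proof}
For every odd $m\ge3$ we construct a $2$-chain $c$ on $m$ vertices whose support is a hypertree and whose boundary is a directed Hamilton cycle. For $m=3$ take one triangle. Suppose $c$ is given, with boundary $H$, and let $r\to s\to t$ be consecutive vertices of $H$. Let $v,w$ be new vertices. We write $vT$ for the cone over a chain $T$, so that $\partial(vT)=T-v\,\partial T$.

Put $T=[s,t]-[r,s]-H$. Its support is a Hamilton path. The coefficient of $[r,s]$ is $-2$, and the other nonzero coefficients are $\pm1$. We have
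\[
\partial(c+vT)=[s,t]-[r,s]+[r,v]+2[v,s]-[v,t].
\]
Let $P$ be a directed Hamilton path on the old vertices and $v$ that begins with $r\to s\to v\to t$. Adding the displayed cycle to $P$ replaces this beginning by $r\to v\to s\to t$. Hence the boundary of
\[
c'=c+vT+wP
\]
is a directed Hamilton cycle. The support of $c'$ is a hypertree by Proposition~\ref{prop:cone}.

The coefficients of $c'$ on the four faces of $(w,r,s,v)$, taken with the boundary signs, are
\begin{equation}\label{eq:tet}
c'(r,s,v)=-2,\qquad -c'(w,s,v)=-1,\qquad c'(w,r,v)=0,\qquad -c'(w,r,s)=-1.
\end{equation}
Later steps do not change them. So for $m\ge5$ the chain has such a $4$-set, and for $m=7$ it has two, which share at most two vertices.

Now let $m=d+3$, and define $\beta(\tau)=c(\bar\tau)$ whenever $(\tau,\bar\tau)$ is an even permutation of the vertices. Under this correspondence $\delta$ becomes $\pm\partial$.

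A closed $d$-form vanishing on $Z(\beta)$ corresponds to a $2$-cycle in the support of $c$, and is therefore zero. Also $|Z(\beta)|=\binom m3-\binom{m-1}2=\binom{m-1}{d-1}$. So $\beta$ is tight. Similarly, the closed forms vanishing on $Z(\delta\beta)$ correspond to the multiples of the Hamilton cycle, and $|Z(\delta\beta)|=\binom m2-m=\binom{m-1}{d}-1$. So $\beta$ is a seed.

Up to a common sign, \eqref{eq:tet} is the pencil of the complement of $\{w,r,s,v\}$, which is thus a pivot. For $m=7$ the two complements share at most one vertex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perfect}]
Let $G(d,n)$ be the statement that there is an $n$-vertex seed of degree $d$ with a pivot. We claim that for even $d\ge4$,
\begin{equation}\label{eq:step}
G(d,n)\ \text{ and }\ G(d-2,n-1)\quad\text{imply}\quad G(d,n+1).
\end{equation}
By $G(d-2,n-1)$ and \eqref{eq:inherit}, there is a perfect $(d-1)$-form $\alpha$ on $n$ vertices with a pivot $\rho$. Some face in the support of $\alpha$ does not contain $\rho$. Otherwise $\delta\alpha=0$ would make the pencil of $\rho$ constant. Let $\beta$ be the seed given by $G(d,n)$, with pivot $\sigma$ of value $a$. After relabeling and scaling $\alpha$ we may assume that $\alpha(\sigma)=a$ and $\rho\not\subset\sigma$. In Lemma~\ref{lem:grow}, $\rho$ is then a pivot of $u$. So $\beta'$ has a pivot by \eqref{eq:inherit}, which proves \eqref{eq:step}.

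The statement $G(4,8)$ needs a separate argument. Take the seed $\beta$ of degree $4$ on seven vertices from Lemma~\ref{lem:start}, with pivots $\sigma,\sigma'$ of values $a,a'$. Let $\alpha$ be a perfect $3$-form on these vertices, which exists by Lemma~\ref{lem:two}. It is nonzero on $21$ of the $35$ triples. Since this is more than half, some relabeling makes it nonzero on both $\sigma$ and $\sigma'$. Scale it so that $\alpha(\sigma)=a$. Transposing two vertices of $\sigma'\setminus\sigma$ reverses the sign of $\alpha(\sigma')$ and preserves $\alpha(\sigma)$, so we may also assume $\alpha(\sigma')\ne a'$.

Apply Lemma~\ref{lem:grow} at $\sigma$. No $4$-set contains both pivots, so the pencil of $\sigma'$ keeps its entries and gains the entry $\alpha(\sigma')\notin\{0,a'\}$. Thus $\sigma'$ is still a pivot, and $G(4,8)$ holds.

Lemma~\ref{lem:two} and \eqref{eq:step} now give $G(4,n)$ for all $n\ge7$. By induction on $d$, Lemma~\ref{lem:start} and \eqref{eq:step} give $G(d,n)$ for all even $d\ge4$ and $n\ge d+3$.

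This proves the theorem for $n\ge d+3$, where for $d=2$ the cases $n=5,6$ come from the seed of Lemma~\ref{lem:start}. For $n\in\{d+1,d+2\}$, the form $\delta x_\tau$ is perfect for any $d$-tuple $\tau$ of distinct vertices.
\end{proof}

\section{Largest Shadowless $2$-dimensional Hyperforests over $\f_2$}\label{sec:forest}

\begin{theorem}\label{thm:forest}
For every $n\ge4$ there is a shadowless $2$-dimensional hyperforest over $\f_2$ with $\binom{n-1}{2}-2$ faces. For large $n$ there is no larger one.
\end{theorem}

\begin{proof}
Ranks do not change under field extension, so we may work over $\f_4$. Choose distinct nonzero $a,b\in\f_4$, so that $a+b\ne0$. On four vertices $s,t,y,z$ define
\[
\beta(s,t)=\beta(s,y)=\beta(t,z)=0,\qquad \beta(t,y)=a,\qquad \beta(s,z)=\beta(y,z)=b.
\]
The zero set of $\beta$ is a spanning path. The values of $\delta\beta$ on $syz$, $tyz$, $sty$, $stz$ are $0$, $a+b$, $a$, $b$. Hence $\beta$ is a seed of corank $2$, and it satisfies the hypotheses of Lemma~\ref{lem:engine}. For every $n\ge4$ we obtain a closed $3$-form whose zero set is a hyperforest of corank $2$. This zero set is shadowless.

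A hypertree on $n\ge4$ vertices has a nonempty shadow. By \cite[Theorem 4.1]{LNPR}, the shadow of an almost-hypertree over $\f_2$ has at least $n^2/4-O(n)$ faces. This gives the second assertion.
\end{proof}

\section{From Coboundaries to Hypercuts}\label{sec:complete}

The constructions in the next two sections produce coboundaries, which need not have minimal support. In \cite[Section 5]{LNPR} minimality is obtained by a random choice spread over the whole complex. We show that it is enough to randomize near $O(\log n)$ vertices.

\begin{lemma}\label{lem:complete}
For every $d\ge2$ and prime $p$ there is a constant $C$ such that the following holds for large $n$. Let $V=U\sqcup W$ with $|V|=n$ and $|W|=\lceil C\log n\rceil$, and let $\mathcal R$ be a family of $(d-1)$-subsets of $U$. Call a $d$-set \emph{free} if it has at least two vertices in $W$, or consists of a member of $\mathcal R$ and a vertex of $W$.

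Then every $d$-form $f$ over $\f_p$ can be changed on the free sets so that $\alpha=\delta f$ is nonzero and has the following property. Every closed $(d+1)$-form vanishing on $Z(\alpha)$ equals $\lambda\alpha+\delta h$, where $\lambda\in\f_p$ and $h$ is supported on $d$-subsets of $U$ that contain no member of $\mathcal R$.
\end{lemma}

\begin{proof}
Choose the values of $f$ on the free sets independently and uniformly.

\begin{claim}\label{clm:random}
If $C$ is large enough, then with positive probability all of the following hold.
\begin{enumerate}
\item[(A)] For every $(d+2)$-set $K\subset W$ and every $d$-form $\beta$ on $K$ with $\delta\beta=\alpha|_K$, some $w\in W\setminus K$ satisfies $\alpha(w,\cdot)|_K=\beta$.
\item[(B)] For every $\rho\subset U$ with $1\le|\rho|\le d-1$ and every $\kappa\subset W$ with $|\kappa|=d+1-|\rho|$, there is $w\in W\setminus\kappa$ such that $\alpha$ vanishes on $\rho\cup(\kappa\setminus\{t\})\cup\{w\}$ for all $t\in\kappa$.
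\item[(C)] For every $d$-set $\tau\subset U$ containing a member of $\mathcal R$, some $w\in W$ satisfies $\alpha(w,\tau)=0$.
\end{enumerate}
\end{claim}
\begin{proof}
In (A) we have $\alpha(w,\cdot)=f-\delta\big(f(w,\cdot)\big)$ on $K$. Given $f|_K$, these forms are independent for different $w$, and each is uniform among the solutions of $\delta\beta=\alpha|_K$.

In (B) fix $r\in\rho$, and let $\kappa'$ range over the subsets of $W$ of size $|\kappa|$. The value of $f$ on the free set $(\rho\setminus\{r\})\cup\kappa'$ enters the value of $\alpha$ on $\rho\cup\kappa'$ and on no other set of this form. So these values of $\alpha$ are independent and uniform. The same holds for the values $\alpha(w,\tau)$ in (C).

There are $n^{O_{d,p}(1)}$ requirements. Each fails with probability at most $(1-\varepsilon)^{|W|-d-2}$ for some $\varepsilon=\varepsilon(d,p)>0$. The union bound proves the claim.
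\end{proof}

Fix such an $f$. By (A), $\alpha\ne0$. Let $\eta$ be a closed form vanishing on $Z(\alpha)$.

\begin{claim}\label{clm:W}
There is $\lambda\in\f_p$ with $\eta|_W=\lambda\alpha|_W$.
\end{claim}
\begin{proof}
All vertices in this proof lie in $W$. We first show that $\eta(y,\tau)$ depends only on the $d$-tuple $\tau$ and on $\alpha(y,\tau)$.

Suppose that $\alpha(y,\tau)=\alpha(z,\tau)=s$, and let $K=\tau\cup\{y,z\}$. On $K$, the closed form $\alpha-s\,\delta x_\tau$ equals $x_yx_z\zeta$ for a closed $(d-1)$-form $\zeta$ on $\tau$. Write $\zeta=\delta\xi$, and apply (A) to $\beta=sx_\tau+x_yx_z\xi$. For the resulting vertex $w$, the form $\alpha(w,\cdot)$ vanishes on every $d$-subset of $\tau\cup\{y\}$ or $\tau\cup\{z\}$ other than $\tau$. So does $\eta(w,\cdot)$. By \eqref{eq:link}, $\eta(y,\tau)=\eta(w,\tau)=\eta(z,\tau)$.

We may thus write $\eta(w,\tau)=\varphi_\tau(\alpha(w,\tau))$. By (A) the function $\varphi_\tau$ is defined on all of $\f_p$, and $\varphi_\tau(0)=0$.

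Let $\sigma$ be a $d$-face, and orient its subfaces so that $\partial\sigma=\tau_0+\dots+\tau_d$. By (A), as $w$ varies, $(\alpha(w,\tau_i))_i$ runs through all tuples $(s_0,\dots,s_d)$ with sum $\alpha(\sigma)$. By \eqref{eq:link}, $\sum_i\varphi_{\tau_i}(s_i)=\eta(\sigma)$ for all these tuples. Since $d\ge2$, any two coordinates can be chosen freely, and so
\[
\varphi_{\tau_i}(s+1)-\varphi_{\tau_i}(s)=\varphi_{\tau_j}(t+1)-\varphi_{\tau_j}(t)\qquad(i\ne j,\ \ s,t\in\f_p).
\]
Hence $\varphi_{\tau_0},\dots,\varphi_{\tau_d}$ are linear with a common slope. Any two $d$-subsets of $W$ are connected by exchanging one vertex at a time, so all the slopes agree.
\end{proof}

Write $\eta-\lambda\alpha=\delta h$, and note that $\delta h$ vanishes on $Z(\alpha)$. We may add coboundaries to $h$. Expand $h=\sum_{\rho\subset U}x_\rho h_\rho$, where $h_\rho$ is a form of degree $d-|\rho|$ on $W$. For $i=0,\dots,d-1$ in turn we arrange that $h_\rho=0$ whenever $|\rho|\le i$.

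Suppose that this has been done for sets of size less than $i$, and let $|\rho|=i$. The coefficient of $x_\rho$ in $\delta h$ is $\pm\delta h_\rho$, the coboundary being taken on $W$. It is zero by Claim~\ref{clm:W} if $i=0$, and by (B) and \eqref{eq:link} if $i\ge1$. So $h_\rho=\delta k_\rho$ for a form $k_\rho$ on $W$. Subtracting $(-1)^i\delta(x_\rho k_\rho)$ from $h$ kills $h_\rho$, and otherwise affects only terms indexed by sets of size $i+1$.

In the end $h$ is supported on subsets of $U$, so $\delta h(w,\tau)=h(\tau)$ for $w\in W$ and $\tau\subset U$. By (C), $h(\tau)=0$ whenever $\tau$ contains a member of $\mathcal R$.
\end{proof}

If $\mathcal R$ consists of all $(d-1)$-subsets of $U$, then $h=0$ and $Z(\alpha)$ has corank $1$. Only faces that meet $W$ were affected, which gives the following.

\begin{corollary}\label{cor:close}
Fix $d\ge2$ and $p$. The support of any $d$-coboundary over $\f_p$ differs from some hypercut in $O(n^d\log n)$ faces.
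\end{corollary}

\section{Nearly Perfect Hypercuts over $\f_2$ in Even Dimensions}\label{sec:even}

\begin{theorem}\label{thm:even}
For every even $d\ge4$ we have $s_2(n,d)=O(n^{d-1/2}\log n)$. In particular, the largest $d$-hypercut over $\f_2$ misses $(1+o(1))\binom nd$ faces.
\end{theorem}

\begin{proof}
Let $V=U\sqcup W$ be as in Lemma~\ref{lem:complete}, and let $q$ be a prime between $\sqrt n$ and $2\sqrt n$. Split $U$ into a sequence of \emph{blocks} of size $q$, with fewer than $q$ vertices left over. Label the vertices of each block bijectively by $\Z_q$, and write $\ell(v)$ for the label of $v$.

For $c\in\Z_q$, let $M_c$ be the matching in a block that consists of the pairs $\{s,t\}$ with $\ell(s)+\ell(t)=c$. It is classical that $M_c\cup M_{c'}$ is a Hamilton path of the block when $c\ne c'$. Indeed, it has $q-1$ edges, and it is connected because the two reflections compose to a nonzero translation of $\Z_q$.

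Let $g$ be the indicator of the $d$-sets that consist of
\begin{itemize}
\item $d-3$ vertices in distinct blocks,
\item a pair $\{s,t\}$ in a later block, and
\item a vertex $y$ in a still later block, such that $\{s,t\}\in M_{\ell(y)}$.
\end{itemize}
There are at most $n^{d-1}$ such sets, since $t$ is determined by $s$ and $y$. Put $f=E_d+g$. By \eqref{eq:E}, $Z(\delta f)$ is the support of $\delta g$.

Call a $(d+1)$-set \emph{regular} if it lies in the union of the blocks and meets exactly $d$ of them. A set in the support of $g$ has $O(\sqrt n)$ irregular extensions by one vertex. So the support of $\delta g$ contains $O(n^{d-1/2})$ irregular sets.

A regular set contains one pair $\{s,t\}$ inside a block. It can contain a set in the support of $g$ in only two situations.
\begin{itemize}
\item There are $d-2$ vertices before the pair and one after it. Deleting any of the first $d-2$ vertices gives the same value of $g$. Since $d-2$ is even, $\delta g$ vanishes.
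\item There are $d-3$ vertices before the pair and two vertices $y,z$ after it. Here $\delta g=1$ iff $\ell(y)\ne\ell(z)$ and $\{s,t\}$ is an edge of the path $M_{\ell(y)}\cup M_{\ell(z)}$.
\end{itemize}
Consider the $d$-sets whose vertices lie in $d$ distinct blocks. Group them into classes of size $q$ by letting the third vertex from the end range over its block. Each class accounts for at most $q-1$ regular sets in the support of $\delta g$, and all such regular sets arise in this way. Therefore
\[
|Z(\delta f)|\le\binom nd+O(n^{d-1/2}).
\]

Call a subset of $U$ \emph{exceptional} if it contains a leftover vertex, a vertex with label $0$, two vertices of one block, or two vertices with the same label. Let $\mathcal R$ be the family of exceptional $(d-1)$-sets. Then $|\mathcal R|=O(n^{d-3/2})$, and every exceptional $d$-set contains a member of $\mathcal R$.

Apply Lemma~\ref{lem:complete}. There are $O(n^{d-3/2}\log n)$ free sets, and each lies in fewer than $n$ faces. So the resulting form $\alpha$ has at most $\binom nd+O(n^{d-1/2}\log n)$ zeros. On $U$ it agrees with the original $\delta f$.

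It remains to show that $Z(\alpha)$ has corank $1$. Let $\lambda\alpha+\delta h$ vanish on $Z(\alpha)$, where $h$ is supported on non-exceptional $d$-subsets of $U$. Let $\tau$ be such a subset, and let $y,z$ be its last two vertices. Let $\rho$ be obtained from $\tau$ by deleting the third vertex from the end.

For every edge $\{s,t\}$ of the path $M_{\ell(y)}\cup M_{\ell(z)}$ in the block of the deleted vertex, the face $\rho\cup\{s,t\}$ lies in $Z(\alpha)$. Its $d$-subsets that contain both $s$ and $t$ are exceptional. Hence $h(\rho\cup\{s\})=h(\rho\cup\{t\})$. So $h(\rho\cup\{s\})$ is constant as $s$ ranges over the block, and it is zero when $\ell(s)=0$. Thus $h=0$, as required.
\end{proof}

\section{Largest Hypercuts in Odd Dimensions}\label{sec:odd}

\begin{theorem}\label{thm:odd}
For every odd $d\ge3$ and every prime $p$, the limit $\mu_p(d)=\lim_{n\to\infty}s_p(n,d)/\binom n{d+1}$ exists and is positive. Moreover,
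\begin{itemize}
\item $\displaystyle\frac1{d+1}\le\mu_2(d)\le\frac{20}{d+1}$;
\item $\mu_p(d)\le e\sqrt{d+1}\cdot0.92^{\lfloor (d+1)/3\rfloor}$ for every odd $p$.
\end{itemize}
\end{theorem}

Throughout this section $k=d+1$, an even number. By Corollary~\ref{cor:close}, it suffices to study closed $k$-forms with few zeros.

Over $\f_2$, the form $E_k+h$ is closed iff $\delta h=E_{k+1}$, and its zero set is the support of $h$. So we look for a sparse solution of this equation. We follow the scheme that Pikhurko~\cite{pikhurko} used for Tur\'an systems: a sparse random family acts on the first vertices of a set, and a recursively defined family on the last vertices repairs its failures. The new point is that the two can be combined so that the equation holds exactly.

\begin{lemma}\label{lem:cup}
For every even $k\ge2$ and every $n$ there is a random $k$-form $h$ over $\f_2$ on $\{1,\dots,n\}$ such that $\delta h=E_{k+1}$ always holds, and $\Pr[h(S)=1]\le20/k$ for every $k$-set $S$.
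\end{lemma}
\begin{proof}
The cup product of an $a$-form and a $b$-form is defined on increasing tuples by
\[
(\varphi\smile\psi)(v_1,\dots,v_{a+b-1})=\varphi(v_1,\dots,v_a)\,\psi(v_a,\dots,v_{a+b-1}).
\]
Over $\f_2$ it satisfies $\delta(\varphi\smile\psi)=\delta\varphi\smile\psi+\varphi\smile\delta\psi$; see \cite[Lemma 3.6]{hatcher}.

For $k\le20$ take $h=E_k$. For $k\ge22$, let $a$ be the largest even integer not exceeding $k/4$. Then $a+1\ge k/4-1/2\ge5k/22$. Let $g$ be an $a$-form whose values are independent and equal $1$ with probability $4/k$. Let $h'$ be an independent random $(k-a)$-form given by induction. Define
\[
h=g\smile E_{k-a+1}+(E_{a+1}+\delta g)\smile h'.
\]
The forms $E_{k-a+1}$ and $E_{a+1}+\delta g$ are closed by \eqref{eq:E}. Therefore
\[
\delta h=\delta g\smile E_{k-a+1}+(E_{a+1}+\delta g)\smile E_{k-a+1}=E_{a+1}\smile E_{k-a+1}=E_{k+1}.
\]

A value of $\delta g$ is a sum of $a+1$ independent values of $g$. So it vanishes with probability
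\[
\frac{1+(1-8/k)^{a+1}}2\le\frac{1+e^{-20/11}}2<\frac35 .
\]
Since $k-a\ge3k/4$, we conclude that
\[
\Pr[h(S)=1]\le\frac4k+\frac35\cdot\frac{20}{k-a}\le\frac4k+\frac{16}k=\frac{20}k.\qedhere
\]
\end{proof}

In odd characteristic we use a fact that fails over $\f_2$: a triangle carries a closed $2$-form with no zeros. We allow sums of forms of different degrees, and write $E_{\rm even}$ and $E_{\rm odd}$ for the sums of the $E_j$ over even and odd $j$. By \eqref{eq:E}, $\delta E_{\rm even}=E_{\rm odd}$ and $\delta E_{\rm odd}=0$.

\begin{lemma}\label{lem:split}
Let $p$ be odd, and let $3m$ vertices be partitioned into $m$ triples. There is a closed form $\Omega$ over $\f_p$ on these vertices, with terms of even degree only, that is nonzero on every set of even size containing one of the triples.
\end{lemma}
\begin{proof}
Start with the zero form on $m$ vertices, and split the vertices into triples one at a time. Let $\Omega$ be the current form, on the vertex set $A\cup\{v\}$, where $v$ is to be replaced by $T=\{1,2,3\}$. Write $\Omega=\omega+x_vf$ with $\omega$ and $f$ forms on $A$. Since $\Omega$ is closed, $\omega=\delta f$ on $A$. Put
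\[
e_T=x_1+x_2+x_3,\qquad u=e_T(x_2+2x_3)=x_1x_2+2x_1x_3+x_2x_3,
\]
and, with $E_{\rm odd}$ taken on $A$,
\[
\Omega'=(1+u)\,\omega+e_Tf+x_1x_2x_3E_{\rm odd}.
\]
As $e_Tu=0$, the first two terms add up to the coboundary of $(1+u)f$ on $A\cup T$. The third term is also closed. So $\Omega'$ is closed.

Let $S\subseteq A\cup T$ have even size. If $T\subseteq S$, then $\Omega'(S)=\pm1$. Otherwise $\Omega'(S)$ is $\pm1$ or $\pm2$ times $\Omega(S^*)$, where $S^*$ is whichever of $S\cap A$ and $(S\cap A)\cup\{v\}$ has even size. If $S$ contains an earlier triple, so does $S^*$. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Let $z(n)$ be the least density of the zero set of a closed $k$-form over $\f_p$ on $n$ vertices. Closed forms restrict to closed forms on subsets of the vertices, so $z(n)$ is nondecreasing by averaging. By Corollary~\ref{cor:close}, $s_p(n,d)/\binom nk=z(n)+o(1)$. Hence $\mu_p(d)=\lim z(n)$ exists.

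Let $f$ be a $d$-form on an ordered set of $n$ vertices. If $n$ is large, Ramsey's theorem gives $k$ vertices on whose increasing $d$-tuples $f$ is constant. Since $k$ is even, $\delta f$ vanishes on these vertices. Thus $z(n)>0$ for some $n$, and $\mu_p(d)>0$.

The lower bound for $p=2$ is observed in~\cite{LNPR}. A closed $k$-form over $\f_2$ has a zero inside every $(k+1)$-set. By a theorem of Sidorenko~\cite{sidorenko} and de Caen~\cite{decaen}, a family of $k$-sets with a member inside every $(k+1)$-set has density at least $1/k-o(1)$. The upper bound for $p=2$ follows from Lemma~\ref{lem:cup}.

Now let $p$ be odd, let $m=\lfloor k/3\rfloor$, and take $\Omega$ from Lemma~\ref{lem:split}. Color the $n$ vertices independently and uniformly with $3m$ colors, obtaining classes $V_1,\dots,V_{3m}$. Substitute $\sum_{v\in V_i}x_v$ for $x_i$ in $\Omega$, and multiply the result by the product of the forms $E_{\rm even}$ on $V_1,\dots,V_{3m}$. Both operations preserve closedness. Let $\alpha$ be the part of degree $k$.

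On each class we have $\big(\sum_{v\in V_i}x_v\big)E_{\rm even}=E_{\rm odd}$. Consequently
\[
\alpha(S)=\pm\,\Omega\big(\{i:|S\cap V_i|\text{ is odd}\}\big).
\]
So $\alpha(S)\ne0$ whenever $S$ meets all three classes of some triple in an odd number of vertices.

For a fixed $k$-set $S$, the numbers $|S\cap V_i|$ are distributed as independent Poisson variables of mean $k/(3m)\ge1$, conditioned on having sum $k$. The conditioning event has probability at least $1/(e\sqrt k)$. Before conditioning, each triple consists of three odd numbers with probability at least $\big((1-e^{-2})/2\big)^3>0.08$, independently of the other triples. Therefore $\Pr[\alpha(S)=0]\le e\sqrt k\cdot0.92^m$. For some coloring, the density of $Z(\alpha)$ is at most this number.
\end{proof}

\section{Open Problems}\label{sec:open}

\begin{itemize}
\item Is $s_2(n,d)=0$ for infinitely many $n$ when $d\ge4$ is even? A pencil over $\f_2$ with more than two entries never gives a pivot, so the method of Section~\ref{sec:perfect} does not apply.
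\item What is $\mu_2(3)$? The construction of~\cite{dCKW} and the flag algebra bound of~\cite{peled} give $0.3083\le\mu_2(3)\le5/16$.
\item How fast does $\mu_p(d)$ decay when $p$ is odd? The Ramsey argument gives only a tower-type lower bound. One can replace Ramsey's theorem there by Shelah's cube lemma~\cite{shelah}, applied to $(d+1)/2$ pairs of vertices. Much denser hypercuts would therefore imply lower bounds for that lemma.
\item For odd $d$, how large can a shadowless hyperforest over a fixed finite field be?
\end{itemize}

\appendix
\section{Appendix: The Seed on Seven Vertices}

For the form of Lemma~\ref{lem:two} and $i<j<k$ we have $-\delta\beta(i,j,k)=B_{ij}+B_{jk}-B_{ik}$. Computed over the integers, its values are as follows.
\[
\begin{array}{r|l}
-2&123,\ 237\\
-1&124,\ 125,\ 167,\ 234,\ 236,\ 256,\ 257,\ 267,\ 345,\ 456,\ 457,\ 467,\ 567\\
1&135,\ 136,\ 146,\ 147,\ 347,\ 357\\
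0&235,\ 157,\ 247,\ 367,\ 356,\ 245,\ 127,\ 137,\ 126,\ 134,\ 145,\ 156,\ 246,\ 346
\end{array}
\]
So in every odd characteristic, $Z(\delta\beta)$ consists of the $14$ triangles in the last row. In the order listed, they contain the edges
\[
23,\ 57,\ 47,\ 67,\ 35,\ 25,\ 27,\ 37,\ 12,\ 13,\ 45,\ 56,\ 24,\ 34,
\]
respectively, and none of these edges lies in a later triangle. Hence $Z(\delta\beta)$ is acyclic.

\end{document}
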